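\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\ps}{p^\star}
\newcommand{\rs}{R^\star}
\newcommand{\bv}{\overline{v}}
\newcommand{\bF}{\overline{F}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\rate}{\eps^{\alpha/(2\alpha-1)}}

\title{Revenue Gains under Approximate Incentive Compatibility:\\
A Short Proof of the Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
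\maketitle

\begin{abstract}
A seller can earn more than the monopoly revenue from a buyer who optimizes only
up to an error $\eps$. Balseiro, Besbes and Castro showed that if the revenue
function behaves like an $\alpha$-power near its maximizer, with
$\alpha\in(1,\infty)$, then the largest possible gain is of order $\rate$, up to
a logarithmic factor. Their upper bound rests on an infinite-dimensional dual
program and their lower bound on a delayed differential equation. We give short,
elementary proofs of both. For the upper bound, we compare the buyer with a
perfect optimizer who sits at the same quantile of an equal-revenue
distribution. For the lower bound, we draw a price uniformly from a short
interval and add a fixed surcharge. The proofs use weaker assumptions and remove
the logarithmic factor, as those authors conjectured might be possible. The gain
is therefore $\Theta(\rate)$.
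\end{abstract}

\section{Introduction}\label{sec:intro}

Buyers often settle for a decision that is good enough. A standard way to model
this is to relax incentive compatibility (IC) and ask only that truthful
reporting be within $\eps$ of optimal. Even with one item and one buyer, the
relaxation changes the seller's problem substantially. Under exact IC a posted
price is optimal. Under $\eps$-IC, allocations need not be monotone and no
longer determine payments.

\citet{bbc}, henceforth BBC, determined what the relaxation is worth. Let $F$ be
the distribution of the buyer's value, let $R(v)=v(1-F(v))$ be the revenue
function, and let $\ps$ maximize it. Their main result says that when
$R(\ps)-R(v)$ is of order $|v-\ps|^\alpha$ near $\ps$, the seller can gain
$\Omega(\rate)$ and cannot gain more than $\cO(\rate\log(1/\eps))$. The
statement is simple, but both halves of its proof are long. This paper addresses
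the following question:

\begin{quote}
\textit{Is there an elementary reason for the exponent $\alpha/(2\alpha-1)$, and
is the logarithm needed?}
\end{quote}

\paragraph{Existing benchmarks.}
Short arguments are known to place the gain between order $\eps$, which a
deterministic mechanism attains, and order $\eps^{1/2}$, which follows from
Nisan's rounding argument. The only proof of the correct exponent that we know
is that of BBC. For the upper bound, they dualize the incentive constraints
along a piecewise linear path, solve a functional equation for the multipliers
by iterating the path, count the iterations, and estimate the dual objective
using the total variation of the density. For the lower bound, they derive an
allocation from ordinary and delayed differential equations, and use renewal
theory to meet its boundary condition.

\paragraph{Contributions.}
We first prove that the gain is $\cO(\rate)$ (Theorem~\ref{thm:upper}). The
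bound comes from one inequality. If $V\sim F$ and $\rho>R(\ps)$, then no
$\eps$-IC, individually rational mechanism earns more than
\[
\rho+\eps\,\E\left[\frac{\rho}{\rho-R(V)}\right].
\]
To obtain it, we offer the same mechanism to a perfect optimizer with value
$\rho/(1-F(V))$. He pays at most $\rho$ on average, and the second term bounds
how much more the actual buyer can pay.

We then prove that the gain is $\Omega(\rate)$ (Theorem~\ref{thm:lower}). The
seller draws a price uniformly from $[\ps-\delta,\ps]$, sells if the report is
at least that price, and adds a surcharge $\mu$. Truthful reporting costs the
buyer at most $\mu^2/(2\delta)$, so the seller can take $\mu=\sqrt{2\eps\delta}$.
Randomizing the price costs her order $\delta^\alpha$. Balancing
$\sqrt{\eps\delta}$ against $\delta^\alpha$ gives the exponent.

Together these results recover the main theorem of BBC and settle the conjecture,
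stated after their Theorem~1, that the logarithm can be removed. We also need
fewer hypotheses. The density need not have bounded variation, the revenue
function may have other local maxima, and the envelope condition is imposed on
$R$ and not on its derivative. The proofs use only calculus, elementary
probability, and basic facts about convex functions of one variable.

\subsection{Literature Review}

The optimality of a posted price under exact IC is due to \citet{myerson} and
\citet{riley}. The closest work to ours is BBC. The model, the notion of
$\alpha$-power envelopes, the exponent, and the analysis of deterministic
mechanisms are theirs. Two features of their proofs also survive in ours. Their
upper bound pairs each value with a higher one, with the smallest gap at $\ps$.
Their mechanism randomizes mainly over a window of width about $\delta$ in which
the best response under-reports by a constant $\mu$, with $\mu^2$ of order
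$\eps\delta$.

A second line of work converts approximately IC mechanisms into exactly IC ones.
It starts from the rounding argument attributed to Nisan, which discounts all
prices by a common factor (\citealp{balcan}; see also \citealp{gw}).
\citet{hn25} use such discounts to compare revenues across nearby distributions.
Our Lemma~\ref{lem:compare} is the inequality behind Nisan's argument. That a
distribution with monopoly revenue at most $\rho$ is dominated by the
equal-revenue distribution of level $\rho$ is also well known; see, e.g.,
\citet{hn17}. So are the description of a mechanism by its convex utility
function \citep{rochet} and its extension to all values \citep{hr15}. What we
add is to let the discount depend on the value, and to choose it by matching
quantiles with the equal-revenue distribution.

Finally, our mechanism is the random-price procedure of \citet{bdm} with a
surcharge. It reflects the observation of \citet{ay} that a mistake of second
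order for the agent who makes it can have a first-order effect on others.
Restoring individual rationality with a rebate of $\eps$ is a standard device;
see, e.g., \citet{cdw}.

\section{Problem Formulation}\label{sec:model}

A seller (she) offers one item to a buyer (he) whose value $V$ has distribution
$F$ on $\cS=[0,\bv]$, where $\bv<\infty$. A mechanism $m=(x,t)$ consists of an
allocation rule $x:\cS\to[0,1]$ and a measurable transfer rule
$t:\cS\to\mathbb{R}$. As in BBC, $\cM(\eps)$ is the set of mechanisms satisfying
\begin{align}
v\,x(v)-t(v)&\ge 0, &&\forall v\in\cS, \tag{IR}\label{eq:IR}\\
v\,x(v)-t(v)&\ge v\,x(v')-t(v')-\eps, &&\forall v,v'\in\cS.
\tag{IC$_\eps$}\label{eq:IC}
\end{align}
These constraints give $t(0)-\eps\le t(v)\le\bv$, so the revenue
$\Pi(m)=\E[t(V)]$ is well defined. We write
$\Pi^\star(\cM(\eps))=\sup_{m\in\cM(\eps)}\Pi(m)$.

\begin{assumption}\label{ass:density}
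$F$ has a density that is bounded by a constant $\bar f$.
\end{assumption}

BBC assume a density of bounded variation, which implies
Assumption~\ref{ass:density}. Let $\bF=1-F$ and $R(v)=v\bF(v)$. Let $\ps$ be a
maximizer of $R$ and put $\rs=R(\ps)$. Under Assumption~\ref{ass:density}, $R$ is
Lipschitz and $\rs>0$, so $0<\ps<\bv$ and $\bF(\ps)>0$. It is classical that
$\Pi^\star(\cM(0))=\rs$. Indeed, posting the price $\ps$ earns $\rs$, and
Proposition~\ref{prop:bound} below with $\eps=0$ shows that no mechanism earns
more.

\begin{definition}[One-sided $\alpha$-power envelopes]\label{def:env}
Let $\alpha\in(1,\infty)$ and $\cN_\ell=(\ps-\ell,\ps+\ell)\subset(0,\bv)$ with
$\ell>0$. The revenue loss has a \emph{lower $\alpha$-power envelope} if $\ps$
is the only maximizer of $R$ and, for some $\kappa_L>0$,
\begin{equation}\label{eq:L}
\rs-R(v)\ge\kappa_L|v-\ps|^\alpha,\qquad\forall v\in\cN_\ell.
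\end{equation}
It has an \emph{upper $\alpha$-power envelope} if, for some $\kappa_U>0$,
\begin{equation}\label{eq:U}
\rs-R(v)\le\kappa_U|v-\ps|^\alpha,\qquad\forall v\in\cN_\ell.
\end{equation}
\end{definition}

The local $\alpha$-power envelopes of BBC require a unique maximizer and
$\kappa_L\alpha|v-\ps|^\alpha\le(\ps-v)\dot R(v)\le\kappa_U\alpha|v-\ps|^\alpha$
on $\cN_\ell$. Dividing by $|v-\ps|$ and integrating gives \eqref{eq:L} and
\eqref{eq:U}. Hence our theorems apply whenever theirs do.

\paragraph{Notation.}
We write $z^+=\max\{z,0\}$. The symbols $\cO$, $\Omega$ and $\Theta$ refer to
$\eps\downarrow0$ with $F$ fixed. Our three theorems carry the same numbers as
their counterparts in BBC.

\section{Upper Bound}\label{sec:upper}

We start with the limit on what the seller can gain.

\begin{theorem}[Upper Bound without the Logarithm]\label{thm:upper}
If Assumption~\ref{ass:density} holds and the revenue loss has a lower
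$\alpha$-power envelope, then
\[
\Pi^\star(\cM(\eps))-\Pi^\star(\cM(0))=\cO(\rate).
\]
\end{theorem}

Besides the extra factor $\log(1/\eps)$, the corresponding result of BBC
requires $|\dot R|$ to be bounded away from zero outside $\cN_\ell$. Here
uniqueness of the maximizer is enough.

\subsection{Main Proof Ideas}

The argument has three steps, which are proved in Appendix~\ref{app:upper}. Fix
$\eps\ge0$ and $m=(x,t)\in\cM(\eps)$.

\paragraph{Comparison with a perfect optimizer.}
A perfect optimizer with value $w\ge0$, possibly above $\bv$, obtains from $m$
the utility
\[
u(w)=\sup_{v\in\cS}\{w\,x(v)-t(v)\}.
\]
This is a finite-valued supremum of affine functions with slopes in $[0,1]$, so
it is convex and $1$-Lipschitz. It is non-negative because $t(0)\le0$ by
\eqref{eq:IR}. Let $X(w)$ be the right derivative of $u$ and let
$T(w)=wX(w)-u(w)$. We think of $X(w)$ and $T(w)$ as this buyer's allocation and
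payment. A convex function lies above its tangents, so
\begin{equation}\label{eq:tangent}
u(v)\ge vX(w)-T(w),\qquad\forall v,w\ge0.
\end{equation}

\begin{lemma}[Payment Comparison]\label{lem:compare}
For all $v\in\cS$ and $w>v$,
\[
t(v)\le T(w)+\frac{\eps}{1-v/w}.
\]
\end{lemma}

In words, the actual buyer pays little more than a perfect optimizer with a
higher value. Nisan's argument takes the ratio $v/w$ to be the same for every
$v$. We are free to choose $w$ separately for each $v$, and we want it as large
as possible while keeping the average of $T(w)$ near $\rs$.

\paragraph{The equal-revenue benchmark.}
The largest distribution with monopoly revenue $\rho$ is the one for which every
price above $\rho$ earns exactly $\rho$.

\begin{lemma}[Equal-Revenue Bound]\label{lem:er}
Let $\rho>0$ and let $\PP(W>w)=\rho/w$ for all $w\ge\rho$. Then
$\E[T(W)]\le\rho$.
\end{lemma}

\paragraph{Matching quantiles.}
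The random variable $W=\rho/\bF(V)$ has this distribution, and
$V/W=R(V)/\rho$. The two lemmas therefore combine as follows.

\begin{proposition}[Revenue Bound]\label{prop:bound}
If $F$ is continuous, then for all $\eps\ge0$ and $\rho>\rs$,
\[
\Pi^\star(\cM(\eps))\le\rho+\eps\,\E\left[\frac{\rho}{\rho-R(V)}\right].
\]
\end{proposition}

Write $\rho=\rs+\eta$. Bounding the denominator below by $\eta$ gives a gain of
order at most $\eta+\eps/\eta$, which recovers Nisan's $\cO(\eps^{1/2})$. Under
\eqref{eq:L}, however, the denominator is of order $\eta$ only within distance
$\cO(\eta^{1/\alpha})$ of $\ps$. Integrating gives order
$\eta+\eps\,\eta^{1/\alpha-1}$, and the choice $\eta=\rate$ yields
Theorem~\ref{thm:upper}.

\section{Performance of Deterministic Mechanisms}\label{sec:det}

Let $\cM_{\mathtt d}(\eps)$ be the set of mechanisms in $\cM(\eps)$ whose
allocations lie in $\{0,1\}$. The next result and its argument are due to BBC.
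It is not used in either bound. We include it, with a proof in
Appendix~\ref{app:det}, so that the need to randomize is also established here.

\begin{theorem}[Deterministic Mechanisms]\label{thm:det}
Let Assumption~\ref{ass:density} hold. For $r\in\cS$, define $m_r=(x_r,t_r)$ by
$x_r(v)=\ind{v\ge r}$ and $t_r(v)=\min\{v,r+\eps\}\ind{v\ge r}$. Then some $m_r$
is optimal in $\cM_{\mathtt d}(\eps)$, and
\[
\Pi^\star(\cM_{\mathtt d}(\eps))-\Pi^\star(\cM(0))=\Theta(\eps).
\]
\end{theorem}

\section{Near Optimal Mechanisms}\label{sec:lower}

We now show that the rate in Theorem~\ref{thm:upper} is attained.

\begin{theorem}[Matching Lower Bound]\label{thm:lower}
If Assumption~\ref{ass:density} holds and the revenue loss has an upper
$\alpha$-power envelope, then
\[
\Pi^\star(\cM(\eps))-\Pi^\star(\cM(0))=\Omega(\rate).
\]
\end{theorem}

When both envelopes hold, and in particular under the assumptions of BBC,
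Theorems~\ref{thm:upper} and~\ref{thm:lower} give
\[
\Pi^\star(\cM(\eps))-\Pi^\star(\cM(0))=\Theta(\rate).
\]
The exponent is less than one. By Theorem~\ref{thm:det}, every deterministic
mechanism is therefore suboptimal for all sufficiently small $\eps>0$.

\subsection{Proof of Theorem~\ref{thm:lower}}

We define a mechanism, check that it is feasible, and bound its revenue. The two
propositions below are proved in Appendix~\ref{app:lower}.

\subsubsection{Step 1: A random price with a surcharge}

Fix $\delta\in(0,\ell)$ and put $\mu=\sqrt{2\eps\delta}$. After the buyer
reports, the seller draws $P$ uniformly from $[\ps-\delta,\ps]$. If the report
is at least $P$, the buyer receives the item and pays $P+\mu$. In every case he
receives a rebate of $\eps$. The resulting mechanism $m_{\mathtt s}=(x,t)$ is
\begin{equation}\label{eq:mech}
x(v)=\PP(P\le v),\qquad t(v)=\E\big[(P+\mu)\ind{P\le v}\big]-\eps.
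\end{equation}

\subsubsection{Step 2: Feasibility}

\begin{proposition}[Feasibility]\label{prop:feas}
The mechanism $m_{\mathtt s}$ belongs to $\cM(\eps)$.
\end{proposition}

A truthful buyer with value $v$ regrets the outcome only when $v-\mu<P\le v$, in
which case he overpays by at most $\mu$. His expected overpayment is at most
$\mu^2/(2\delta)=\eps$. This one estimate gives \eqref{eq:IC} and, because of
the rebate, \eqref{eq:IR}.

\subsubsection{Step 3: Performance}

\begin{proposition}[Performance]\label{prop:perf}
Under \eqref{eq:U},
$\Pi(m_{\mathtt s})\ge\rs+\bF(\ps)\sqrt{2\eps\delta}-\kappa_U\delta^\alpha-\eps$.
\end{proposition}

Take $\delta=c\,\eps^{1/(2\alpha-1)}$ for a constant $c>0$. Then $\delta<\ell$
for small $\eps$, and the two propositions give
\[
\Pi^\star(\cM(\eps))-\rs\ge
\big(\bF(\ps)\sqrt{2c}-\kappa_Uc^\alpha\big)\,\rate-\eps.
\]
Since $\bF(\ps)>0$ and $\alpha>1/2$, we can fix $c$ so small that the
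coefficient is positive. Since $\alpha>1$, the last term is of smaller order
than $\rate$. This proves Theorem~\ref{thm:lower}. \qed

\paragraph{Discussion.}
The rebate makes some transfers negative. The model allows this, but it is not
essential. Build the mechanism with $\eps/2$ in place of $\eps$, and then replace
$t$ by $t^+$. Each transfer rises by an amount in $[0,\eps/2]$, so \eqref{eq:IC}
holds and revenue does not fall. The constraint \eqref{eq:IR} is preserved
because $v\,x(v)\ge0$. Hence the same rate is attained with non-negative
transfers.

\section{Conclusion}

We have shown that the value of relaxing IC by $\eps$ is $\Theta(\rate)$. The
upper bound is Nisan's inequality applied along an equal-revenue coupling, and
the lower bound is a random price with a surcharge. Neither requires solving for
the buyer's best response. Our constants do not match, and we do not identify an
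exactly optimal mechanism. It would also be interesting to know whether the
coupling extends to several buyers.

\appendix

\section{Proofs for Section~\ref{sec:upper}}\label{app:upper}

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
By \eqref{eq:IC} and \eqref{eq:tangent}, and by the definitions of $T$ and $u$,
\begin{align*}
v\,x(v)-t(v)&\ge u(v)-\eps\ge vX(w)-T(w)-\eps,\\
wX(w)-T(w)&=u(w)\ge w\,x(v)-t(v).
\end{align*}
Multiply the first line by $w$ and the second by $v$, and add. The allocations
cancel, leaving $(w-v)\big(t(v)-T(w)\big)\le w\eps$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:er}]
Taking $v=0$ in \eqref{eq:tangent} shows that $T\ge-u(0)$, so the expectation
exists and is the limit below. On $[\rho,\infty)$, the variable $W$ has density
$\rho/w^2$, and $u(w)/w$ is locally Lipschitz with derivative $T(w)/w^2$ almost
everywhere. Hence
\[
\E[T(W)]=\lim_{M\to\infty}\rho\int_\rho^M\frac{T(w)}{w^2}\,dw
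=\lim_{M\to\infty}\rho\left(\frac{u(M)}{M}-\frac{u(\rho)}{\rho}\right)\le\rho,
\]
because $u(M)\le u(0)+M$ and $u(\rho)\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bound}]
Since $F$ is continuous, $\bF(V)$ is uniform on $(0,1)$. Thus $W=\rho/\bF(V)$ is
almost surely finite and satisfies $\PP(W>w)=\rho/w$ for $w\ge\rho$. Moreover,
$V/W=R(V)/\rho<1$. For any $m\in\cM(\eps)$, Lemma~\ref{lem:compare} gives
\[
t(V)\le T(W)+\frac{\eps\rho}{\rho-R(V)}\qquad\text{almost surely}.
\]
Take expectations and apply Lemma~\ref{lem:er}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
On the compact set $\cS\setminus\cN_\ell$, the ratio $(\rs-R(v))/|v-\ps|^\alpha$
is continuous, and it is positive because $\ps$ is the only maximizer. Together
with \eqref{eq:L}, this gives $\kappa>0$ such that
$\rs-R(v)\ge\kappa|v-\ps|^\alpha$ on all of $\cS$. Let $\rho=\rs+\eta$ with
$\eta>0$. Substituting $v=\ps+\eta^{1/\alpha}s$,
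\[
\E\left[\frac{1}{\rho-R(V)}\right]
\le\int_{\mathbb R}\frac{\bar f\,dv}{\eta+\kappa|v-\ps|^\alpha}
=C\eta^{1/\alpha-1},
\qquad\text{where}\quad
C=\int_{\mathbb R}\frac{\bar f\,ds}{1+\kappa|s|^\alpha}.
\]
The constant $C$ is finite because $\alpha>1$. Choose $\eta=\rate$, so that
$\eps\,\eta^{1/\alpha-1}=\eta$. Proposition~\ref{prop:bound} then gives
\[
\Pi^\star(\cM(\eps))-\rs\le\eta+C(\rs+\eta)\,\eta=\cO(\rate).\qedhere
\]
\end{proof}

\section{Proofs for Section~\ref{sec:det}}\label{app:det}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Under $m_r$, truthful reporting yields $(v-r-\eps)^+$ and no report yields more
than $(v-r)^+$. Hence $m_r\in\cM_{\mathtt d}(\eps)$.

Now let $(x,t)\in\cM_{\mathtt d}(\eps)$, $A=\{v:x(v)=1\}$, and $r=\inf A$, with
$r=\bv$ if $A$ is empty. Outside $A$, \eqref{eq:IR} gives $t\le0\le t_r$. For
$v,v'\in A$, the constraints give $t(v)\le v$ and
$t(v)\le t(v')+\eps\le v'+\eps$. Taking the infimum over $v'$ shows that
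$t\le t_r$ on $A$ as well. It therefore suffices to maximize
\[
\Pi(m_r)=R(r)+\int_r^{r+\eps}\bF(v)\,dv
\]
over $r\in\cS$. This function is continuous, so it has a maximum. The maximum is
at most $\rs+\eps$ and, taking $r=\ps$, at least $\rs+\eps\bF(\ps+\eps)$.
Finally, $\bF(\ps+\eps)\to\bF(\ps)>0$.
\end{proof}

\section{Proofs for Section~\ref{sec:lower}}\label{app:lower}

\begin{proof}[Proof of Proposition~\ref{prop:feas}]
Fix $v\in\cS$ and let $g=\E[(v-P-\mu)^+]\ge0$. By \eqref{eq:mech}, any report
$v'$ yields
\[
v\,x(v')-t(v')=\E\big[(v-P-\mu)\ind{P\le v'}\big]+\eps\le g+\eps.
\]
Since the density of $P$ is at most $1/\delta$, the truthful report yields
\[
v\,x(v)-t(v)=g-\E\big[(P+\mu-v)\ind{v-\mu<P\le v}\big]+\eps
\ge g-\frac1\delta\int_0^\mu s\,ds+\eps=g.
\]
The second display gives \eqref{eq:IR}, and the two together give \eqref{eq:IC}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:perf}]
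Given $P$, the item is sold with probability $\bF(P)$. Hence
\[
\Pi(m_{\mathtt s})=\E\big[(P+\mu)\bF(P)\big]-\eps
=\E[R(P)]+\mu\,\E[\bF(P)]-\eps.
\]
Because $P\in[\ps-\delta,\ps]\subset\cN_\ell$, we have
$R(P)\ge\rs-\kappa_U\delta^\alpha$ by \eqref{eq:U}, and $\bF(P)\ge\bF(\ps)$.
\end{proof}

\end{document}
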